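\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{comparison}{Comparison Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\exc}{exc}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\kg}{\mathcal G}
\newcommand{\kh}{\mathcal H}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kt}{\mathcal T}
\newcommand{\ku}{\mathcal U}
\newcommand{\eps}{\varepsilon}

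\begin{document}

\begin{center}
\textbf{\Large Orthogonality versus Bridgeland Stability on Surfaces}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small\scshape Abstract}
By a theorem of Faltings, a vector bundle on a curve is semistable if and
only if it has a nonzero orthogonal. We prove such a criterion for
Bridgeland stability on every smooth complex projective surface, above an
explicit bound on the volume which is given by the canonical class and does
not depend on the object. Some bound is necessary: on surfaces of large
signature we construct Bridgeland stable objects which are orthogonal to no
nonzero complex.\\
{\bf MSC 2020:} 14F08, 14J60, 14D20
\end{quote}

\subsection*{Introduction}

Let $X$ be a smooth complex projective surface with canonical class $K$ and
polarization $H$. Faltings \cite{Fa} characterized semistable bundles on a
curve by the existence of an orthogonal bundle, and \'Alvarez-C\'onsul and
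King \cite{ACK} did the same for Gieseker semistable sheaves. Hein and Ploog
\cite{HP} made orthogonality the basis of their Postnikov-stability for
complexes, which they expected to be unrelated to Bridgeland's notion
\cite{Br1}. We ask whether Bridgeland semistability is detected by
orthogonality.

The answer depends on the volume. Consider a semicircular wall of radius
$\rho\geq1/2$ in the usual half plane of stability conditions, and put
$A=2\rho H$. We show that Faltings' criterion
\[ \text{holds if}\quad A^2>|A\cdot K|,\qquad\text{and fails in general if}
   \quad A^2<K^2-8\chi(\ko_X). \]
In the first case the orthogonal objects are vector bundles, and the same
construction gives bundles whose cohomology computes Harder--Narasimhan
polygons. In the second case there are stable objects without any orthogonal.

Orthogonal objects were known in the Gieseker chamber \cite{ACK}, when an
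exceptional collection reduces the problem to quivers as in \cite{ABCH}, and
on vertical walls by the work of Tajakka \cite{Ta}, who asked whether the
method extends to other moduli spaces on surfaces. On abelian surfaces, Lahoz
and Rojas \cite{LR} express limits of Harder--Narasimhan polygons by
cohomological rank functions. Mizuno and Yoshida \cite{MY} recently proved
that the Bayer--Macr\`\i{} divisor \cite{BM} is ample, by a numerical argument
which propagates ampleness through a connected component of the stability
manifold. Our results show that the existence of orthogonals does not
propagate in this way. The obstruction we use is Anghel's: he applied
Bogomolov's inequality to exclude Ulrich bundles if $H^2<K^2-8\chi(\ko_X)$,
see \cite{An} and the further results in \cite{AC,GL}.

\minisec{On notation:} Functors are derived, and $\kh^j(E)$ is the $j$-th
cohomology sheaf of $E$. We write $\hom^i$ for $\dim\Hom^i$ and
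$\hom^*=\sum_i\hom^i$, and similarly $h^*$. The divisor $H$ is ample, and we
assume throughout that $|H|$ contains a smooth curve $C$ of genus $g\geq1$;
this always holds for a multiple of $H$. We fix $m\geq1$ with $mH$ very ample,
and put $E(j)=E\otimes\ko_X(jH)$, $\omega=\ko_X(K)$, $\kappa=K\cdot H/H^2$ and
$\tau=K^2-8\chi(\ko_X)$. The number $\tau$ is the signature of $X$.

\subsection*{Test objects}

Fix a $\IQ$-divisor $B$, let $\mathrm{ch}^B=\exp(-B)\,\mathrm{ch}$, and set
\[ r=H^2\mathrm{ch}_0,\quad d=H\cdot\mathrm{ch}^B_1,\quad e=\mathrm{ch}_2^B,
   \quad \mu=d/r,\quad d_\beta=d-\beta r .\]
By $\mu_{\min}$ of a sheaf we mean that of its torsion free quotient
($+\infty$ for torsion sheaves). The heart $\Coh^\beta$ consists of the
complexes in degrees $-1,0$ such that $\kh^{-1}$ is torsion free and
$\mu_{\max}(\kh^{-1})\leq\beta<\mu_{\min}(\kh^0)$. With the central charges
\[ Z_{\alpha,\beta}=-e+\beta d+\tfrac12(\alpha^2-\beta^2)r+i\,d_\beta
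   \qquad(\alpha>0,\ \beta\in\IR), \]
these hearts form a continuous family of stability conditions
$\sigma_{\alpha,\beta}$ with the support property \cite{Br2,AB,MS}. We write
$\kp$ for the slicing. The category $\kp(1)$ consists of the objects of
$\Coh^\beta$ with $\kh^{-1}$ zero or $\mu$-semistable of slope $\beta$, and
$\kh^0$ of finite length. Semistable objects of fixed class and phase are
bounded \cite{To}, \cite[\S6]{MS}. Hence objects with bounded phases and
bounded mass form a bounded family.

A \emph{wall} $W$ is either a vertical ray $\beta=\mathrm{const}\in\IQ$, or a
semicircle $(\beta-b)^2+\alpha^2=\rho^2$ with $b,\rho^2\in\IQ$. We put,
respectively,
\[ q_W=d_\beta,\qquad q_W=-e+bd+\tfrac12(\rho^2-b^2)r .\]
For $\sigma\in W$ there is a unique $\phi\in(0,1]$ such that $q_W$ is a
positive multiple of $-\mathrm{Im}(\exp(-i\pi\phi)Z)$. If $\alpha^2$ and
$\beta$ are rational, each $\sigma_{\alpha,\beta}$-semistable object of
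$\Coh^\beta$ lies in $\kp(\phi)$ for one wall through $\sigma_{\alpha,\beta}$,
and this wall is vertical or has radius at least $\alpha$. Let
$\ka_W=\kp([\phi-1,\phi])$. It does not depend on $\sigma\in W$
(Lemma~\ref{walls}), and $q_W\geq0$ on it.

\begin{definition}
Let $\ke\subset\ka_W$ be a finite set. An object $F\in\Db(X)$ is a
\emph{test object for $\ke$}, of \emph{weight} $k\in\IQ_{>0}$, if
$\chi(F,-)=-k\,q_W$ and $\Hom^i(F,E)=0$ for all $E\in\ke$ and $i\neq1$.
We call $W$ \emph{cohomological} if every finite subset of $\ka_W$ has a
test object which is a vector bundle.
\end{definition}

\begin{remark}
A test object for $E\in\kp(\phi)$ is orthogonal to $E$. More generally, let
$E^i$ be the cohomology objects of any $E\in\Db(X)$ in the heart
$\kp((\phi-1,\phi])$. A test object for the $E^i$ satisfies
$\hom^{i+1}(F,E)=k\,q_W(E^i)$. As $W$ varies through $\sigma$, these numbers
describe the Harder--Narasimhan polygon of $E$.
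\end{remark}

\begin{comparison}
Let $W$ be a semicircular wall of radius $\rho\geq1/2$ with
$2\rho H^2>|K\cdot H|$. Then $W$ is cohomological. For
$\sigma_{\alpha,\beta}\in W$ and $0\neq E\in\Coh^\beta$ with $q_W(E)=0$, the
following are equivalent:
\begin{itemize}
\item[(i)] $E$ is $\sigma_{\alpha,\beta}$-semistable.
\item[(ii)] There is a $\mu$-semistable vector bundle $F\neq0$ with
$\chi(F,-)=-\rk(F)\,q_W$ and $\Hom^*(F,E)=0$.
\end{itemize}
\end{comparison}

\begin{theorem}\label{no}
Let $B=0$, let $\rho>1/2$ be rational with $4\rho^2H^2<\tau$, and let $W$
be the wall with centre and radius $\rho$. There is an object $E$,
semistable on $W$ and stable just inside $W$, with the following property.
For every $G\in\Db(X)$ there is a constant $c_G$ such that
\[ \hom^*(F,G)\leq c_G\cdot\hom^*(F,E)\qquad\text{for all }F\in\Db(X). \]
In particular, $\Hom^*(F,E)=0$ or $\Hom^*(E,F)=0$ implies $F=0$.
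\end{theorem}

The ratio $\tau/H^2$ is unbounded (Subsection \ref{kummer}), so no bound on
$\rho$ works for all surfaces. We leave open the radii between the two
bounds, and those below $1/2$. For $B=0$ and $b=\rho=1/2$, a test bundle for
$\{\ko_X,\ko_X(1)\}$ is a twisted dual of an Ulrich bundle; this is the link
with \cite{An}.

\section{Proof of the Comparison Theorem}

Test bundles will be built by repeated general extensions. The steps are:\\
1. Elementary properties of walls.\\
2. A formula for the morphisms out of a general extension.\\
3. Test sheaves for vertical walls, from Faltings' theorem.\\
4. Test bundles for walls of large radius.\\
5. Descent to smaller radius, by averaging two crossing walls.\\
6. Orthogonality implies semistability.

\subsection{Walls}

If $\chi(F,-)=-k(-e+bd+cr)$ with $k>0$, then evaluation on points and on
curves gives
\begin{equation}\label{slope}
 \rk(F)=k,\qquad \mu(F)=b-\kappa/2,\qquad \mu(F\otimes\omega)=b+\kappa/2 .
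\end{equation}

\begin{lemma}\label{walls}
Let $W$ be a wall with centre $b$ and radius $\rho$.
\begin{itemize}
\item[(a)] The categories $\kp(>\phi)$, $\kp(\geq\phi)$, $\kp(<\phi)$,
$\kp(\leq\phi)$ do not depend on $\sigma\in W$.
\item[(b)] A $\mu$-semistable sheaf with $|\mu-b|<\rho$ lies in
$\kp((\phi-1,\phi))$.
\item[(c)] Let $\rho\geq1/2$ and let $N$ be a semistable bundle on $C$ with
$q_W(N)=0$. Then $N\in\kp(\phi)$. If $\rho>1/2$ and $N$ is stable on $C$,
then $N$ is stable on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
These facts are well known; for (a) compare \cite{Li}.

(a) Suppose that the largest phase $\phi^+(E)$ equals $\phi$ at some point of
$W$. At nearby points of $W$, the first Harder--Narasimhan factor of $E$ has
bounded mass and phase close to $\phi$. As $q_W$ has discrete values, it
vanishes on this factor. So the zero set of the continuous function
$\phi^+(E)-\phi$ is open, and its sign is constant on $W$. The same holds for
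the smallest phase $\phi^-(E)$.

(b) At the point of $W$ with $\beta=\mu$, the sheaf has phase $0$. Apply (a).

(c) Let $\rho>1/2$ and let $A\subset N$ be a subobject in $\Coh^\beta$ with
$A\in\kp(\geq\phi)$ and $N/A\in\kp(\leq\phi)$. Then $A$ is a sheaf, and
$R=\ker(A\to N)=\kh^{-1}(N/A)$ is torsion free. Moving $\sigma$ along $W$, we
get $\mu_{\min}(A)\geq b+\rho$ and $\mu_{\max}(R)\leq b-\rho$ from (a). If
$\rk(A)>0$, the equation of $C$ gives a nonzero map $A(-1)\to R$, so
$2\rho\leq1$. Therefore $\rk(A)=0$, and $A$ is a subsheaf of $N$. On sheaves
on $C$, the quotient $e/d$ is an increasing affine function of the slope,
and both claims follow. The case $\rho=1/2$ follows by continuity.
\end{proof}

As $g\geq1$, bundles $N$ as in (c) exist. A vector bundle orthogonal to $N$
has semistable restriction to $C$, so it is $\mu$-semistable. Adding $N$ to
$\ke$, we see that \emph{on a cohomological wall with $\rho\geq1/2$ the test
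bundles can be chosen $\mu$-semistable}.

We also need a bound of Le Potier--Simpson type with a constant independent
of the rank. Write $[x]_+=\max(x,0)$.

\begin{lemma}\label{sections}
For every line bundle $L$ there is a constant $c$ such that all torsion free
sheaves $A$ satisfy
\[ \hom(L,A)\leq\tfrac12r(A)[\mu_{\max}(A)+c]_+^2,\qquad
   \hom(A,L)\leq\tfrac12r(A)[c-\mu_{\min}(A)]_+^2 .\]
The second bound holds for all sheaves.
\end{lemma}

\begin{proof}
The second bound is the first for $A^\vee$. For the first we may assume
$L=\ko_X$, $B=0$ and $x=\mu_{\max}(A)\geq0$. Let $A'\subset A$ be generated by
$H^0(A)$. For general $Y\in|mH|$ the bundle $A'|_Y$ is globally generated, so
\[ h^0(A'|_Y)\leq\deg(A'|_Y)+\rk(A')\leq r(A)(mx+1). \]
Thus $h^0(A)\leq h^0(A(-m))+r(A)(mx+1)$. Now sum over $x,x-m,x-2m,\dots$
\end{proof}

\subsection{General extensions}

We use the following formula for the non-commutative rank, see
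\cite{FR,DM}. If $L$ is a linear space of maps $V_0\to V_1$ between finite
dimensional vector spaces and $n$ is sufficiently divisible, then the kernel
of a general element of $L\otimes\mathrm{Mat}_{n\times n}$ has dimension
$n\max_{V\subset V_0}(\dim V-\dim LV)$. Apply this to
$L\otimes\mathrm{Mat}_{a_1\times a_0}$. A subspace of $V_0^{a_0}$ has the same
image as $V^{a_0}$, where $V$ is the span of its components. So a general map
$V_0^{na_0}\to V_1^{na_1}$ with entries in $L$ has a kernel of dimension
\begin{equation}\label{ncrank}
 n\max_{V\subset V_0}\,(a_0\dim V-a_1\dim LV).
\end{equation}

The next lemma passes from finite sets to families.

\begin{lemma}\label{average}
Let $S$ be a set of closed points of a scheme of finite type, and $\ku$ a set
of upper semicontinuous functions $S\to[-c,c]$, each with finitely many
values. Let $f\colon S\to\IR$ be a function such that on every finite subset
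some $u\in\ku$ satisfies $u\leq f$. Then for every $\eps>0$ there are
$u_1,\dots,u_n\in\ku$ with $\frac1n\sum u_i\leq f+\eps$ on $S$.
\end{lemma}

\begin{proof}
We may assume $f\leq c$. Rounding up by less than $\eps/2$, we may assume that
$f$ has finitely many values. On a level set $S_y=f^{-1}(y)$, which is a
noetherian space, the sets $Z_y(u)=\{u>y\}$ are closed. Choose $u_1,u_2,\dots$
successively such that, for all $y$, the set $Z_y(u_i)$ contains no
irreducible component of $S_y$ or of any intersection of earlier sets
$Z_y(u_j)$. Then a point lies in at most as many $Z_y(u_i)$ as the dimension
of the scheme. Take $n$ large.
\end{proof}

For the rest of this subsection we work in $\Db(X)$ or in its opposite
category. Let $\ka$ be the heart of a bounded t-structure, and let $q$ be an
additive function with values in a discrete subgroup of $\IQ$ and $q\geq0$ on
$\ka$. Test objects for $(\ka,q)$ are defined as before. An object is
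\emph{$G$-generated} if it is a quotient in $\ka$ of a power of $G$. The first
step in the next proof follows the argument of Faltings and Seshadri
\cite{Fa,Se}; compare also \cite{CB}.

\begin{lemma}\label{extension}
Let $\kt$ be a class of objects, closed under direct sums, which contains a
test object for every finite subset of $\ka$. Let $G\in\ka$ and
$\lambda\in\IQ_{>0}$, and let $\ke\subset\ka$ be finite. Then there are
$a\geq1$ and a test object $T\in\kt$ for $\ke$ of weight $a\lambda$ such that
the general extension $G^a\to F\to T\to G^a[1]$ satisfies
\[ \hom(F,E)\leq a\max_U\,\bigl(\hom(G,U)-\lambda q(U)\bigr)
   \qquad\text{for all }E\in\ke ,\]
where $U$ runs through the $G$-generated subobjects of $E$.
\end{lemma}

\begin{proof}
We treat one object $E$. For several objects, apply Lemma \ref{average} below
to a disjoint union. For a subspace $V\subset\Hom(G,E)$, let $U_V$ and $N_V$
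be the image and the kernel of $V\otimes G\to E$. For a test object $T$ for
$E$ of weight $k$, put
\[ f(V)=\dim V-\lambda q(U_V),\qquad
   f_T(V)=\dim V-\tfrac\lambda k\dim\bigl(V\cdot\Hom^1(T,G)\bigr), \]
the product being taken in $\Hom^1(T,E)$. Both functions are supermodular:
$f(V)+f(V')\leq f(V\cap V')+f(V+V')$, and likewise for $f_T$.

Suppose that $T$ is also a test object for $N_V$, $U_V$ and $E/U_V$. Then
$\Hom^1(T,V\otimes G)\to\Hom^1(T,U_V)$ is surjective and
$\Hom^1(T,U_V)\to\Hom^1(T,E)$ is injective. Hence $f_T(V)=f(V)$.

Let $M=\max f$. The subspaces with $f=M$ form a lattice, in which we choose a
maximal chain $V_0\subset\dots\subset V_l$. The $f_T$ are uniformly bounded
and upper semicontinuous on the Grassmannians of $\Hom(G,E)$. A direct sum
of test objects of equal weight gives the mean of their functions. As $f$
has discrete values, Lemma \ref{average} yields $T\in\kt$ with $f_T(V_i)=M$
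for all $i$, and $f_T(V)<M$ whenever $f(V)<M$.

Now let $f(V)=M$, so $V_0\subset V\subset V_l$. The space
$(V\cap V_i)+V_{i-1}$ equals $V_{i-1}$ or $V_i$. Supermodularity therefore
gives $f_T(V\cap V_i)\leq f_T(V\cap V_{i-1})$, and so
$f_T(V)\leq f_T(V_0)=M$. Thus $\max f_T=M$.

Choose positive integers with $a_1k=a_0\lambda$. For an extension $F$ of
$T^{na_1}$ by $G^{na_0}$, the space $\Hom(F,E)$ is the kernel of
$\Hom(G,E)^{na_0}\to\Hom^1(T,E)^{na_1}$. By \eqref{ncrank} its general
dimension is $na_0M$. Finally, $\dim V\leq\hom(G,U_V)$.
\end{proof}

In two applications $G$ is itself only controlled on finite sets, whereas the
subobjects $U$ move in families which depend on $G$. The next lemma deals
with this.

\begin{lemma}\label{choice}
Let $\kg\subset\ka$ be closed under direct sums, with positive integral weights
$k(G)$ which are additive in direct sums. Let $h\geq0$ be a function on
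isomorphism classes in $\ka$, with values in a discrete subgroup of $\IQ$, such
that $h(U)\leq h(U')$ for $U\subset U'$. Assume:
\begin{itemize}
\item[(1)] For every finite set of objects $U$, some $G\in\kg$ satisfies
$\hom(G,U)\leq k(G)h(U)$ on this set.
\item[(2)] Nonzero quotients of objects of $\kg$ have $q>0$.
\item[(3)] For $G\in\kg$ and $E\in\ka$, the $G$-generated subobjects of $E$
form a bounded family.
\end{itemize}
Let $\lambda\in\IQ_{>0}$ and $M(E)=[h(E)-\lambda q(E)]_+$. Let $\ke\subset\ka$
be finite, and suppose that
\begin{equation}\label{strict}
 h(U)-\lambda q(U)<M(E)\qquad\text{whenever }U\subsetneq E\in\ke
 \text{ and }q(U)>0 .
\end{equation}
Then there is $G\in\kg$, of weight $k$ say, with
$\hom(G,U)-k\lambda q(U)\leq kM(E)$ for all $G$-generated $U\subset E\in\ke$.
\end{lemma}

\begin{proof}
We only use objects $G$ with $\hom(G,E)\leq k(G)h(E)$ for $E\in\ke$. Let
$\eps>0$. By (1), (3) and Lemma \ref{average}, we can choose $G_1,\dots,G_n$
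successively such that $\hom(G_j,U)\leq k(G_j)(h(U)+\eps)$ for all
$U\subset E\in\ke$ generated by $G_1\oplus\dots\oplus G_{j-1}$. Passing to
powers, we give all $G_j$ the same weight. Put $G=\bigoplus G_j$.

For $U\subset E$, let $U_j\subset U$ be the image of all maps from
$G_1,\dots,G_j$ to $U$. If $U_j=U_{j-1}$, then
$\hom(G_j,U)=\hom(G_j,U_{j-1})\leq k(G_j)(h(U)+\eps)$. Otherwise
$q(U_j)>q(U_{j-1})$ by (2). The number of such $j$ is bounded in terms of
$q(E)$, and for them $\hom(G_j,U)\leq k(G_j)h(E)$. So
$\hom(G,U)\leq k(h(U)+2\eps)$ if $n$ is large. For small $\eps$, the claim
follows from \eqref{strict} and discreteness if $U\neq0,E$. For $U=0$ and
$U=E$ it is clear.
\end{proof}

\subsection{Vertical walls}

Part (a) of the following lemma is a variant of Tajakka's construction
\cite{Ta}. For $\beta\in\IQ$, let $\kt(\beta,n)$ be the class of finite direct
sums of vector bundles $T$ on smooth curves in $|jH|$, $j\geq n$, such that
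$\chi(T,-)$ is a negative multiple of $d_\beta$. A summand of rank $t$ on its
curve has weight $jt$. So a member of weight $k$ has fibres of dimension at
most $k/n$.

\begin{lemma}\label{vertical}
(a) Every finite subset of $\Coh^\beta$ has a test object in $\kt(\beta,n)$.

(b) Let $G$ be a vector bundle and $n>\lambda\rk(G)$, and let
$T\in\kt(\beta,n)$ have weight $a\lambda$. If $G(-m)\in\Coh^\beta$ and $T$ is
a test object for it, then the general extension of $T$ by $G^a$ is locally
free. If $G(m)\otimes\omega[1]\in\Coh^\beta$ and $T$ is a test object for it,
then the general map $G^a\to T$ is surjective with locally free kernel.
\end{lemma}

\begin{proof}
(a) Consider the cohomology sheaves of the given objects, and the
Harder--Narasimhan factors $A$ of their torsion free parts. By the
Mehta--Ramanathan theorem \cite[\S7.2]{HL}, all $A$ restrict to semistable
bundles on a general $D\in|jH|$ for suitable large $j$. The torsion parts
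restrict to torsion sheaves. Let $\nu\in\IQ$ be the slope such that
$\chi(M\otimes E|_D)=j\rk(M)d_\beta(E)$ for all $E$ and all bundles $M$ of
slope $\nu$ on $D$.

By \cite{Fa} there is a bundle $M_A\neq0$ with $H^*(M_A\otimes A|_D)=0$. A
subsheaf of finite colength in a power of $M_A$ retains the vanishing of
$H^0$. A bundle containing such a power with finite colength retains that of
$H^1$. So there is a bundle $M$ of slope $\nu$ with $H^0(M\otimes A|_D)=0$ if
$d_\beta(A)\leq0$, and $H^1(M\otimes A|_D)=0$ if $d_\beta(A)>0$. Bundles of
given rank and degree form an irreducible stack, so one $M$ serves for all
$A$. Then $T=M^\vee(j)$ works, since $\Hom^i(T,E)=H^{i-1}(M\otimes E|_D)$.

(b) Let $J$ be $\mathcal{E}xt^1(T,G)$ in the first case and $G^\vee\otimes T$
in the second. The hypothesis gives $H^1(J(-m))=0$. So $J$ is globally
generated by Castelnuovo--Mumford regularity. It has one-dimensional support
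and fibres of dimension less than $a$, hence $a$ general sections generate it.
In the first case this gives $\mathcal{E}xt^1(F,\ko_X)=0$ for the extension
$F$, and in the second it gives surjectivity. As $T$ is pure, local freeness
follows.
\end{proof}

\subsection{Walls of large radius}

We start from a sum of line bundles and modify it twice along curves. Choose
a direct sum $G$ of $s$ line bundles with $c_1(G)=s(B-K/2)$. By Riemann--Roch,
$\chi(G,-)=s(e-\gamma r)$ for some $\gamma\in\IQ$. Fix an integer
$\beta_1<\mu_{\min}(G)-m$ and write $d_1=d_{\beta_1}$. For a large integer
$\lambda_1$ put
\[ q_1=-e+\gamma r+\lambda_1d_1,\qquad \beta_*=\lambda_1+\kappa/2+m+1 .\]
Let $\kg_1$ be the class of $\mu$-semistable bundles $F$ with
$\chi(F,-)=-\rk(F)q_1$. By \eqref{slope} they satisfy $\mu(F)>\beta_1$ and
$\mu(F(m)\otimes\omega)<\beta_*$.

\begin{lemma}\label{first}
For large $\lambda_1$ there is an integer $c>0$ with the following property.
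Let $\beta_2\in[\beta_*,\beta_*+3]$ be rational and $d_2=d_{\beta_2}$. For
$Q\in\Coh^{\beta_2}$ put
\[ h(Q)=\sup_R\ \bigl(q_1(R)+c\,(d_2(Q)-d_2(R))\bigr), \]
where $R$ runs through the quotients of $Q$ in $\Coh^{\beta_2}$. Then for every
finite set of objects $Q$ there is $F\in\kg_1$ with $\Hom^{-1}(F,Q)=0$ and
$\hom^1(F,Q)\leq\rk(F)h(Q)$ on this set.
\end{lemma}

\begin{proof}
For $P\in\Coh^{\beta_1}$, choose a subobject $U=U(P)$ in $\Coh^{\beta_1}$
which maximizes
\[ w(U)=\hom(G,U)/s-\lambda_1d_1(U). \]
We may take $U$ to be $G$-generated.

Step 1: \emph{$\mu_{\min}(\kh^0U)\geq2\lambda_1-c_1$, with $c_1$ independent
of $P$ and $\lambda_1$.} If $\kh^0U$ is not torsion, let $S$ be its last
Harder--Narasimhan factor. It is a quotient of $U$ in $\Coh^{\beta_1}$, and a
quotient sheaf of a power of $G$. In particular $\mu(S)-\beta_1\geq1$. Comparing
$U$ with the kernel of $U\to S$ gives $\lambda_1d_1(S)\leq\hom(G,S)/s$. By
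Lemma \ref{sections}, $2\lambda_1(\mu(S)-\beta_1)\leq(\mu(S)+\mathrm{const})^2$,
and the claim follows.

We fix $\lambda_1$ so large that
$\max(\beta_1,\mu_{\max}(G\otimes\omega))+1\leq\beta_*\leq2\lambda_1-c_1-4$.
Then $U\in\Coh^{\beta_2}$, and
\begin{equation}\label{ranks}
 r(\kh^0U)+r(\kh^{-1}U)\leq d_2(U),\qquad
 d_1(U)\leq(1+\beta_2-\beta_1)\,d_2(U).
\end{equation}

Step 2: \emph{For a suitable $c$, independent of $P$ and $\beta_2$,}
\begin{equation}\label{wbound}
 w(U)\leq-q_1(U)+c\,d_2(U).
\end{equation}
As $\hom(G,U)\leq\chi(G,U)+\hom^1(G,U)$, we have to show
$\hom^1(G,U)=O(d_2(U))$. Choose maps $G\to U$ one at a time, as long as $d_1$
of their joint image $U_0$ can be increased. This stops after $n_0=O(d_1(U))$
maps, and then $U/U_0\in\kp(1)$ because $U$ is $G$-generated. The kernel $N_0$
of $G^{n_0}\to U_0$ is a sheaf in $\Coh^{\beta_1}$. We have
\[ \hom^1(G,U)\leq n_0\hom^1(G,G)+\hom^2(G,N_0)+\hom^2(G,\kh^{-1}(U/U_0)). \]
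The sheaves $N_0$ and $\kh^{-1}(U/U_0)$ have $\mu_{\min}\geq\beta_1$ and
$r\leq n_0r(G)+r(\kh^{-1}U)$. Serre duality, Lemma \ref{sections} and
\eqref{ranks} finish this step.

Step 3: \emph{Construction of $F$.} Apply Lemmas \ref{extension} and
\ref{vertical} to $(\Coh^{\beta_1},d_1)$, to $G$ and to $\lambda=s\lambda_1$.
For any finite set of objects $P$ we get a vector bundle $F$, an extension of
a test object $T$ for this set by $G^a$, with
\begin{equation}\label{hombound}
 \chi(F,-)=-\rk(F)q_1,\qquad \hom(F,P)\leq\rk(F)\,w(U(P)).
\end{equation}
Include in this set a semistable bundle $N$ on $C$ with $q_1(N)=0$. If
$U=U(N)$ had positive rank, the equation of $C$ would give a nonzero map
$U(-1)\to\kh^{-1}(N/U)$, contrary to Step 1. So $U$ is a subsheaf of $N$. For
large $\lambda_1$, the slope $\nu$ of $N\otimes L^{-1}$ is at least $2g-1$ for
each summand $L$ of $G$. Then every semistable bundle on $C$ of slope at most
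$\nu$ has $h^0\leq\rk\cdot(\nu+1-g)$. Hence
\[ \hom(G,U)\leq\chi(G,N)\,d_1(U)/d_1(N)=s\lambda_1d_1(U). \]
Thus $\Hom(F,N)=0$. As $\chi(F,N)=0$, the bundle $F$ is orthogonal to $N$, and
$F\in\kg_1$.

Step 4: \emph{The estimate.} For $Q\in\Coh^{\beta_2}$, let
$A\subset\kh^{-1}Q$ be the Harder--Narasimhan part with slopes $>\beta_1$. The
quotient $P=Q/A[1]$ lies in both hearts. Include $A$ and $P$ in the set of
Step 3. Since $U(A)\in\Coh^{\beta_2}$ and $\mu_{\max}(A)\leq\beta_2$, we have
$U(A)=0$. So $\Hom^{-1}(F,Q)=\Hom(F,A)=0$ by \eqref{hombound}.

Only the factors of $A$ of slope at most $\beta_2-1$ map to $G\otimes\omega$,
and their total $r$ is at most $d_2(A[1])$. By Lemma \ref{sections}, after
enlarging $c$,
\[ \hom^1(F,A[1])\leq a\hom^2(G,A)\leq\rk(F)\,c\,d_2(A[1]). \]
For slope reasons, $\Hom^*(F,P)$ lies in degrees $0$ and $1$. With $U=U(P)$,
formulas \eqref{wbound} and \eqref{hombound} give
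\[ \hom^1(F,P)=\rk(F)q_1(P)+\hom(F,P)
   \leq\rk(F)\bigl(q_1(P/U)+c\,d_2(U)\bigr). \]
The object $R=P/U$ lies in $\Coh^{\beta_2}$, because $\kh^0R$ is a quotient of
$\kh^0P$. So it is a quotient of $Q$ there, and
$d_2(Q)-d_2(R)=d_2(A[1])+d_2(U)$. Add the two estimates.
\end{proof}

\begin{proposition}\label{large}
There is $\rho_0$ such that all walls of radius $\rho\geq\rho_0$ are
cohomological.
\end{proposition}

\begin{proof}
Fix a large $\lambda_1$ and $c$ as in Lemma \ref{first}. Twisting by
$\ko_X(1)$ moves the centre of a wall by $1$, so we may assume
$b+\rho\in[\beta_*+1,\beta_*+2]$. Put
\[ \lambda_2=\lambda_1-b,\qquad
 \beta_2=\bigl(\tfrac12(\rho^2-b^2)-\gamma+\lambda_1\beta_1\bigr)/\lambda_2,
 \qquad\text{so that}\quad q_W=q_1-\lambda_2d_2 .\]
As $\rho\to\infty$, we have $\lambda_2\to\infty$ and $\beta_2-(b+\rho)\to0$,
uniformly. So we may assume $\lambda_2>c$ and $\beta_2\in[\beta_*,\beta_*+3]$.
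The number
\[ \tfrac12\bigl(\rho^2-(\beta_2-b)^2\bigr)
   =\gamma+\lambda_1(\beta_2-\beta_1)-\tfrac12\beta_2^2 \]
is positive for large $\lambda_1$, since $\beta_2=\lambda_1+O(1)$. We work at
the point $\sigma\in W$ above $\beta_2$.

Given a finite subset of $\ka_W$, let $\ke$ be the set of its stable factors,
shifted into $\Coh^{\beta_2}$. It suffices to find a bundle $F$ with
$\chi(F,-)=-\rk(F)q_W$ such that, for $E\in\ke$,
\begin{equation}\label{goal}
 \Hom^i(F,E)=0\ \text{ for }i\neq0,1,\qquad
 \hom^1(F,E)\leq\rk(F)[q_W(E)]_+ .
\end{equation}
Indeed, $\Hom^*(F,E)$ then lies in degree $1$ if $E$ has phase $\leq\phi$, and
in degree $0$ if $E$ has phase $\geq\phi$.

We apply Lemma \ref{choice} to the \emph{opposite} of $\Coh^{\beta_2}$, with
$q=d_2$, $\lambda=\lambda_2$ and the function $h$ of Lemma \ref{first}. Note
that
\[ h(Q)-\lambda_2d_2(Q)
  =\max_R\ \bigl(q_W(R)-(\lambda_2-c)(d_2(Q)-d_2(R))\bigr), \]
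as $q_W$ is bounded above on the quotients of $Q$. Let $\kg$ consist of the
objects $F'\otimes\omega[1]$, with weight $\rk(F')$, where $F'\in\kg_1$ and
$\Hom^{-1}(F',E)=0$ for $E\in\ke$. Condition (1) is Lemma \ref{first} with
Serre duality. As $F'\otimes\omega$ is a $\mu$-semistable bundle of slope
$<\beta_2$, its shift receives no nonzero map from $\kp(1)$. This is (2). For
(3), a quotient of $E$ which embeds into a power of $F'\otimes\omega[1]$ has
$d_2\leq d_2(E)$ and phases between $\phi^-(E)>0$ and
$\phi^+(F'\otimes\omega[1])<1$. So its mass is bounded.

A quotient $R\neq0,E$ of a stable $E$ satisfies $q_W(R)<[q_W(E)]_+$. Indeed,
if $E$ has phase $\geq\phi$ then $q_W(R)<0$, and otherwise the kernel has
$q_W>0$. This gives $M(E)=[q_W(E)]_+$ and, as $\lambda_2>c$, also
\eqref{strict}.

Let $F'$ be given by Lemma \ref{choice}. The sheaves $T\otimes\omega$ with
$T\in\kt(\beta_2,n)$ provide test objects in the opposite category. Apply
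Lemma \ref{extension} there, with $\lambda=\rk(F')\lambda_2$. It yields a test
object $T$ for $\ke$ such that the fibre $F$ of a general map $F'^a\to T$
satisfies the inequality in \eqref{goal}. By Lemma \ref{vertical}(b) we can
arrange that $F$ is a vector bundle. It has the required Euler
characteristic. Finally, $\Hom^*(T[-1],E)$ lies in degree $0$, and
$\Hom^*(F',E)$ lies in degrees $0,1$.
\end{proof}

\subsection{Shrinking the radius}

The bound in the Comparison Theorem comes from the following step.

\begin{proposition}\label{shrink}
Let $W$ have centre $b$ and radius $\rho\geq1/2$, and let $\delta>0$ be
rational with $|\kappa|/2+2\delta<\rho$. If the two walls $W_\pm$ with centres
$b\pm\delta$ and radius $\sqrt{\rho^2+\delta^2}$ are cohomological, then so is
$W$.
\end{proposition}

\begin{proof}
The three walls pass through $\sigma=\sigma_{\rho,b}$. Their phases satisfy
$0<\phi_-<\phi=1/2<\phi_+<1$, and their functions satisfy $q_++q_-=2q_W$. Let
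$\ka=\kp([\phi_+-1,\phi_+))$. Given a finite subset of $\ka_W$, shift its
stable factors into $\ka$. Let $\ke$ be the set of those with phase in
$(\phi_-,\phi_+)$, and $\ke'$ the set of the others.

Let $\kg$ be the class of $\mu$-semistable test bundles for
$\ke[-1]\cup\ke'$ with respect to $W_-$. They have slope $b-\delta-\kappa/2$.
By Lemma \ref{walls}(b) for $W_+$, their phases lie in $(\phi_+-1,\phi_+)$.
We apply Lemma \ref{choice} to $(\ka,q_+)$ and $\kg$, with $\lambda=1$ and
\[ h(U)=\max_{U'\subset U}\,(-q_-(U')) .\]
The maximum is attained at the Harder--Narasimhan part $U'$ with phases
$>\phi_-$. A test bundle for the suitably shifted Harder--Narasimhan factors
of $U$ gives (1). Conditions (2) and (3) follow from the bound on the phases
of $G\in\kg$, as in the previous proof.

For $E\in\ke$ we have $h(E)=-q_-(E)$, so $M(E)=[-2q_W(E)]_+$. Let
$U\subsetneq E$ with $q_+(U)>0$. If $U'=0$, then $h(U)-q_+(U)<0$. Otherwise
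\[ h(U)-q_+(U)\leq-q_-(U')-q_+(U')=-2q_W(U')<M(E). \]
The last inequality holds since $E$ is stable: if its phase is $\leq\phi$ then
$q_W(U')>0$, and otherwise $q_W(E/U')<0$. This proves \eqref{strict}.

Lemmas \ref{choice} and \ref{extension} now give an extension
$0\to G\to F\to T\to0$, with $G\in\kg$ and $T$ a test bundle for
$\ke\cup\ke'$ with respect to $W_+$, both of the same weight $k$, such that
\[ \chi(F,-)=-2k\,q_W,\qquad \hom(F,E)\leq[\chi(F,E)]_+\quad(E\in\ke). \]
For $E\in\ke'$, both $\Hom^*(G,E)$ and $\Hom^*(T,E)$ lie in degree $1$. For
$E\in\ke$ they lie in degrees $0$ and $1$, respectively. So $\Hom^*(F,E)$ lies
in degree $1$ if $E$ has phase $\leq\phi$, and in degree $0$ if $E$ has phase
$\geq\phi$. Thus $F$ is the required test bundle.
\end{proof}

Let $\rho$ be as in the Comparison Theorem, so $\rho>|\kappa|/2$, and fix
$\delta$ as in Proposition \ref{shrink}. All walls of radius
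$\sqrt{\rho^2+j\delta^2}$ are cohomological for $j\gg0$ by Proposition
\ref{large}, and then for all $j\geq0$ by descending induction. This proves
the first claim of the theorem. With the observation after Lemma \ref{walls},
it also proves (i)$\Rightarrow$(ii).

\subsection{Orthogonality implies semistability}

Let $F$ be as in (ii). By \eqref{slope} and Lemma \ref{walls}(b), both $F$ and
$F\otimes\omega$ lie in $\kp((\phi-1,\phi))$. Suppose that $E$ is not
semistable, and let $0\neq U\subset E$ be its part with phases in $(\phi,1]$.
Then $\chi(F,U)>0$. Comparing phases gives $\Hom^i(F,U)=0$ for $i\leq-2$, and
with Serre duality for $i\geq2$. Hence $\Hom(F,U)\neq0$. Phases also give
$\Hom^{-1}(F,E/U)=0$. So $\Hom(F,E)\neq0$, a contradiction. This completes
the proof of the Comparison Theorem.\qed

\section{Stable objects without orthogonals}

By Riemann--Roch, a bundle of rank $k$ with $\chi(F,-)=-kq_W$ has
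\[ c_1(F)^2/2k^2-\mathrm{ch}_2(F)/k=\rho^2H^2/2-\tau/8 .\]
If $4\rho^2H^2<\tau$, Bogomolov's inequality \cite[\S3.4]{HL} therefore
excludes the bundles in (ii). This is the argument of \cite{An}. Theorem
\ref{no} excludes all complexes, of any class, and does so for a stable
object.

\subsection{Proof of Theorem \ref{no}}

As $\tau>H^2$, the surface is of general type, so $g\geq2$. Choose a stable
bundle $N$ on $C$ of large rank $n$ and slope $\nu=(\rho+\frac12)H^2$. Then
$q_W(N)=0$, and $N$ is stable on $W$ by Lemma \ref{walls}(c). The object
$\ko_X[1]$ is stable for $\beta>0$ by \cite[Corollary 3.11]{BMS}, and
$q_W(\ko_X)=0$. By duality and Riemann--Roch,
$\Hom^2(N,\ko_X)=\Ext^1_C(N,\ko_C(1))\neq0$. A nonzero class $\xi$ defines
\[ \ko_X[1]\longrightarrow E\longrightarrow N
   \stackrel{\xi}{\longrightarrow}\ko_X[2]. \]
The only proper nonzero subobject of $E$ in $\kp(\phi)$ is $\ko_X[1]$, and
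inside $W$ its phase is smaller than that of $N$. By the support property,
only subobjects in $\kp(\phi)$ can destabilize $E$ near a point of $W$. So $E$
is stable just inside $W$.

Let $F\in\Db(X)$ and $V=F^\vee$, and put $h=h^*(V\otimes E)=\hom^*(F,E)$. On
the curve, $V|_C=\bigoplus M^j[-j]$ with sheaves $M^j$. For a sheaf $M$ on $C$
put
\[ \exc(M)=\chi(M\otimes N)/n=\deg(M)+(\nu+1-g)\rk(M). \]
Let $D^+(M)\geq0$ be the maximum of $\exc$ on subsheaves of $M$, and
$D^-(M)\geq0$ the maximum of $-\exc$ on quotients. Set
\[ R=\sum_j\rk(M^j),\qquad D_j=D^+(M^j)+D^-(M^j),\qquad D=\sum_jD_j .\]
Until the end of Step 4, the constants in $O(\cdot)$ do not depend on $V$, $n$
or $N$. For a fixed line bundle $L$ on $C$, the Harder--Narasimhan filtration
of $M$ gives
\begin{equation}\label{curve}
 h^0(M\otimes L)\leq D^+(M)+O(\rk M),\qquad
 h^1(M\otimes L)\leq D^-(M)+O(\rk M).
\end{equation}

Step 1: \emph{$nD\leq h+O(R)$.} The number $h$ is the sum of the dimensions of
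the kernel and the cokernel of $\xi\colon H^*(V\otimes N)\to H^{*+2}(V)$.
Clearly $h^*(V\otimes N)\geq nD$. The class $\xi$ factors as
$N\to\ko_C(1)[1]\to\ko_X[2]$, with the first map defined on $C$. So the map on
cohomology factors through the maps $H^0(M^j\otimes N)\to H^1(M^j(1))$. Let
$M'\subset M^j$ be the Harder--Narasimhan part with slopes $\geq-\nu$,
including the torsion. Then $H^0(M^j\otimes N)=H^0(M'\otimes N)$, and
$h^1(M'(1))=O(\rk M')$ by \eqref{curve}. Hence $\xi$ has rank $O(R)$.

Step 2: \emph{Torsion along $C$.} Let $T^j\subset\kh^jV$ be the torsion
subsheaf, with quotient $A^j$. Put
$T^j_C=\kh^0(T^j|_C)$ and $K^j=\kh^{-1}(T^j|_C)$. The sheaf $M^j$ has an
increasing filtration with factors $T_C^j$, $A^j|_C$, $K^{j+1}$. The sheaves
$T_C^j$ and $K^j$ have the same rank $t_j$, and
\[ \exc(T_C^j)-\exc(K^j)=c_1(T^j)\cdot C\geq t_jH^2 .\]
Therefore
\begin{equation}\label{torsion}
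 -D_{j-1}\leq\exc(K^j)\leq\exc(T_C^j)\leq D_j,\qquad \sum_jt_j=O(D).
\end{equation}

Step 3: \emph{$\sum_jh^1(A^j)\leq h+O(D)$.} Let $I^j\subset H^{j+2}(V)$ be the
image of $H^{j+2}$ of the truncation $V^{\leq j}$. On a surface, the terms
$H^1(\kh^jV)$ survive in the hypercohomology spectral sequence. So
$H^1(\kh^{j+1}V)$ embeds into $H^{j+2}(V)/I^j$. By Step 1, the image of $\xi$
in $H^{j+2}(V)$ lies in that of $H^1(M^j(1))$. By naturality for
$V^{\leq j}\to V$, the kernel of $H^1(M^j(1))\to H^1(K^{j+1}(1))$ maps into
$I^j$. Hence
\[ \sum_jh^1(\kh^jV)\leq h+\sum_jh^1(K^j(1))\leq h+O(D), \]
by \eqref{curve} and \eqref{torsion}. Finally $h^1(A^j)\leq h^1(\kh^jV)$, as
$H^2(T^j)=0$.

Step 4: \emph{$R=O(h+D)$.} For a $\mu$-semistable sheaf $S$ on $X$, put
$x(S)=\exc(S|_C)/\rk(S)$. Then $(c_1(S)/\rk(S)-K/2)\cdot H=x(S)-\rho H^2$.
Riemann--Roch, Bogomolov's inequality and the Hodge index theorem give
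\[ \frac{\chi(S)}{\rk(S)}\leq\frac{(x(S)-\rho H^2)^2}{2H^2}-\frac\tau8 .\]
As $4\rho^2H^2<\tau$, there is $\eta>0$ with $\chi(S)\leq-\eta\rk(S)$ whenever
$|x(S)|\leq\eta$. Group the Harder--Narasimhan factors of $A^j$ into a
subsheaf $A_+$ with $x>\eta$, a quotient $A_-$ with $x<-\eta$, and the middle
part $A_0$. The filtration of $M^j$ and \eqref{torsion} give
\[ \eta\rk(A_+)\leq\exc(A_+|_C)\leq D_j+D_{j-1},\qquad
   \eta\rk(A_-)\leq-\exc(A_-|_C)\leq D_j+D_{j+1}. \]
Furthermore,
\[ \eta\rk(A_0)\leq h^1(A_0)\leq h^1(A^j)+h^0(A_-)+h^2(A_+), \]
and the last two terms are $O(\rk A_-+\rk A_+)$ by Lemma \ref{sections}. Since
$R=\sum_j(\rk A^j+2t_j)$, the claim follows from Steps 2 and 3.

By Steps 1 and 4 we can fix $n$ so large that $R+D=O(h)$ for all $V$. The
objects $G$ for which a constant $c_G$ exists form a thick subcategory. It
contains $E$ and, by \eqref{curve}, all line bundles on $C$. So it contains
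$N$, hence $\ko_X$, hence all $\ko_X(j)$. These generate $\Db(X)$ as a thick
subcategory \cite{Or}. For the last assertion take $G=F$ and use Serre
duality.\qed

\subsection{Kummer covers}\label{kummer}

As in \cite{An}, examples come from Hirzebruch's surfaces \cite{Hi}. Let
$l\geq3$, and let $Y$ be the blow-up of $\IP^2$ in the $l^2+3$ singular points
of the line arrangement $(x^l-y^l)(y^l-z^l)(z^l-x^l)=0$. The total transform
has normal crossings. Its components $D_i$ are $3l$ curves of square $-l$ and
$l^2+3$ curves of square $-1$. The Kummer cover of exponent $3$ is a finite
map $\pi\colon X\to Y$ with $X$ smooth, ramified with index $3$ along every
$D_i$. Logarithmic differentials are compatible with $\pi^*$, and
$\tau=\frac23\mathrm{ch}_2(\Omega)$. This gives
\[ \frac{\tau(X)}{\deg\pi}=\tau(Y)-\frac8{27}\sum_iD_i^2=\frac{5l^2-30}{27}. \]
The pencil spanned by $x^l-y^l$ and $y^l-z^l$, together with the three pencils
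of lines through the coordinate points, defines a finite map $Y\to(\IP^1)^4$.
Let $H$ be the pull-back of $\ko(1,1,1,1)$ to $X$. It is ample and base point
free, and $H^2=(6l+6)\deg\pi$. So $\tau>H^2$ for $l\geq34$, and
$\tau/H^2\to\infty$. Thus every rational $\rho>1/2$ occurs in Theorem
\ref{no}.

\subsection{Postnikov data and quivers}

Let $E$ be as in Theorem \ref{no}. If $E$ is Postnikov-stable for some datum
in the sense of \cite{HP}, then the orthogonal convolution is zero. The
orthogonality condition of that datum is therefore empty.

The functorial construction of \cite{ACK} has no analogue for $E$ either. Let
$\Lambda$ be a finite dimensional algebra and
$\Phi\colon\Db(X)\to\Db(\mathrm{mod}\,\Lambda)$ a linear exact functor. Suppose
that $\Phi(E)$ is a module which is $\theta$-semistable in King's sense
\cite{Ki}. Semi-invariants are spanned by determinants \cite{SV}, so there is
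a two-term complex $P$ of projective modules with $\Hom^*(P,\Phi(E))=0$ and
with $\chi(P,-)$ a nonzero multiple of $\theta$. The functor
$\Hom(P,\Phi(-))$ is represented by an object of $\Db(X)$, by \cite{BV} and
Serre duality. This object is orthogonal to $E$, hence zero. So
$\theta\circ\Phi$ vanishes on the whole Grothendieck group of $X$; in
particular it is not a nonzero multiple of any $q_W$.

\end{document}
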